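\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Collapsing, curvature concentration, and critical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cheeger and Tian proved that $\epsilon$-regularity for Einstein
four-manifolds needs no lower volume bound. They conjectured the same
for anti-self-dual metrics and for K\"ahler metrics of constant scalar
curvature, and Tian and Viaclovsky extended the conjecture to all
critical metrics. We show that it is false, even for scalar-flat
K\"ahler metrics in a fixed integral class on a fixed closed manifold.
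In our examples the curvature blows up along an entire geodesic, the
energy there converges to a measure without atoms, and the unit balls
have no Gromov--Hausdorff convergent subsequence. The estimate also
fails on blow-ups of every K3 surface and of every surface with ample
canonical bundle. Finally, we find the correct size of the energy
threshold for critical metrics with a lower volume growth bound.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The compactness theory of Einstein four-manifolds \cite{And1},
\cite{BKN}, \cite{Tian} rests on an $\epsilon$-regularity theorem: if
the energy $\int |Rm|^2$ of a noncollapsed ball is small, then the
curvature is bounded near its center. This theory was extended in
\cite{TV1}, \cite{TV2}, \cite{TV3}, \cite{And2}, \cite{CW} to
{\em critical metrics}, that is, to solutions of a system
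\begin{align}
\label{system}
\Delta Ric = Rm * Ric.
\end{align}
The main examples in dimension four are

\medskip
\begin{tabular}{ll}
(a) & half conformally flat metrics of constant scalar curvature,\\
(b) & metrics whose curvature tensor is divergence free,\\
(c) & constant scalar curvature K\"ahler (cscK) metrics.
\end{tabular}
\medskip

\noindent
In the regularity theorem of Tian and Viaclovsky
\cite[Theorem 1.2]{TV3}, noncollapsing means that the balls under
consideration satisfy
\begin{align}
\label{lower}
Vol(B(q,s)) \geq V_0 s^4,
\end{align}
and all constants depend on $V_0$. For recent work on noncollapsed
polarized cscK surfaces, see \cite{ZZ}.

For Einstein metrics, Cheeger and Tian \cite[Theorem 0.8]{CT} removed
this hypothesis. They found universal constants $\epsilon$ and $C$ such
that, if $r^2 |R| \leq 12$, where $R$ is the scalar curvature, then
\begin{align}
\label{ER}
\int_{B(p,r)} |Rm|^2 dV \leq \epsilon
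\quad \Longrightarrow \quad
\sup_{B(p,r/2)} |Rm| \leq C r^{-2}.
\end{align}
Thus a collapsing sequence with bounded energy has locally bounded
curvature away from finitely many points. In \cite[Section 11]{CT} they
conjectured that the same holds for anti-self-dual and cscK metrics.
Tian and Viaclovsky \cite[Remark after Proposition 3.1]{TV3} conjectured,
for every system (\ref{system}), that the energy threshold is
independent of $V_0$ and that (\ref{lower}) can be dropped. Weber
\cite{Web1} has studied collapsed critical metrics under a lower Ricci
bound. Ge and Jiang \cite{GJ} treated the related conjectures for
shrinking solitons and for Ricci flow.

There is an elementary difficulty with (\ref{ER}), which may be known to
experts. Let $\Sigma$ be a closed hyperbolic surface with a very short
geodesic of length $\ell$. The product $\Sigma \times S^2$ is
scalar-flat, K\"ahler and conformally flat, with $|Rm|^2 = 2$. (We
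always use the Hilbert--Schmidt norm of the curvature operator on
$2$-forms.) A ball of radius $r$ centered over the geodesic has volume
at most $8 \pi \ell \sinh r$, so (\ref{ER}) fails if
$r \rightarrow \infty$ and $\ell e^r \rightarrow 0$. However, this says
little about moduli spaces. In the fixed K\"ahler class the curvature of
these metrics is bounded, and scaling $r$ to $1$ shrinks a ruling to
zero area. One could still expect the conjecture to hold for polarized
surfaces, where no curve has small area, or for surfaces which are not
ruled. We show that it fails in both settings.

\begin{theorem}
\label{main}
Let $\Sigma$ be the closed oriented surface of genus two, and let
$M = (\Sigma \times S^2) \# 2 \overline{\mathbb{CP}}{}^2$. There is an
integral class $\alpha \in H^2(M)$ with the following property. For all
small $\ell > 0$ there are a complex structure on $M$, a scalar-flat
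K\"ahler metric $g_\ell$ with K\"ahler class $2 \pi \alpha$, and a unit
speed geodesic $x \mapsto p_\ell(x)$, such that for every
$x \in \mathbb{R}$ and $0 < r \leq 1$,
\begin{align}
\label{m1}
\lim_{\ell \rightarrow 0} \ \ell \, |Rm_{g_\ell}|(p_\ell(x))
&= 4 \sqrt{2} \sech^2 x, \\
\label{m2}
\lim_{\ell \rightarrow 0} \int_{B(p_\ell(x), r)} |Rm_{g_\ell}|^2 dV
&= 8 \pi \int_{x-r}^{x+r} \sech x' \, dx'.
\end{align}
Moreover, there is a universal $c > 0$ such that the maximal number of
disjoint balls of radius $c$ in $B(p_\ell(x),1)$ tends to infinity as
$\ell \rightarrow 0$.
\end{theorem}

These metrics are anti-self-dual, so they belong to both (a) and (c).
Their volume is fixed, and their total energy is $64 \pi^2$ by the
Gauss--Bonnet and signature formulas. Formula (\ref{m2}) shows that an
amount $8\pi^2$ of this energy is spread continuously along a line on
which the curvature is everywhere unbounded. Taking $x_i = i$, and then
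$\ell_i$ sufficiently small, we obtain the following.

\begin{corollary}
\label{cor}
On a fixed closed four-manifold there are scalar-flat K\"ahler metrics
$g_i$, in a fixed integral class, and points $p_i$, such that
\begin{align*}
\int_{B(p_i,1)} |Rm_{g_i}|^2 dV \rightarrow 0,
\qquad |Rm_{g_i}|(p_i) \rightarrow \infty,
\end{align*}
and no subsequence of $(M,g_i,p_i)$ converges in the pointed
Gromov--Hausdorff topology.
\end{corollary}

So without noncollapsing the compactness theorems of \cite{TV2},
\cite{TV3} fail even at the level of metric spaces. Our second result
shows that neither the ruling nor the fundamental group is responsible
for the failure of (\ref{ER}).

\begin{theorem}
\label{blowup}
Let $S$ be a compact cscK surface on which no nonzero holomorphic vector
field has a zero. Given $\epsilon, K > 0$, there are an iterated blow-up
of $S$, a cscK metric on it, and a ball $B(p,r)$ with $r < diam/2$, such
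that
\begin{align}
\label{bad}
r^2 |R| < \epsilon, \qquad \int_{B(p,r)} |Rm|^2 dV < \epsilon,
\qquad r^2 |Rm|(p) > K.
\end{align}
There is also such a ball in an asymptotically Euclidean scalar-flat
K\"ahler metric on an iterated blow-up of $\mathbb{C}^2$.
\end{theorem}

This applies to all K3 surfaces and to all surfaces with ample canonical
bundle. Here the number of blow-ups depends on $\epsilon$ and $K$.

\begin{remark}
The metrics we use are classical. Those in Theorem \ref{main} are due to
LeBrun \cite{LeB2}. Those in Theorem \ref{blowup} are due to Joyce
\cite{Joyce} and Calderbank--Singer \cite{CS}, and are glued to $S$ by
the theorem of Arezzo--Pacard \cite{AP}. Our contribution is to find and
analyze the degenerations.
\end{remark}

The remaining part of the conjecture in \cite{TV3} concerns the
threshold. For general critical metrics it is proportional to $V_0$.

\begin{theorem}
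\label{sharp}
There are constants $c_0, C_k$, depending only on the form of
(\ref{system}) and on $k$, with the following property. Let $B(p,r)$ be
a relatively compact ball in a critical four-manifold. Assume that
(\ref{lower}) holds for $q \in B(p,3r/4)$ and $s \leq r/4$, and that
$E = \int_{B(p,r)} |Rm|^2 dV \leq c_0 V_0$. Then
\begin{align}
\label{sharpest}
\sup_{B(p,r/2)} |\nabla^k Rm| \leq C_k r^{-2-k} (E/V_0)^{1/2}.
\end{align}
Conversely, there is a constant $C'$ such that, for arbitrarily small
$V_0$, there are complete nonflat metrics in both (a) and (b) which
satisfy (\ref{lower}) for all $q$ and $s$, and have total energy at most
$C' V_0$.
\end{theorem}

Letting $r \rightarrow \infty$ in these last examples, we see that no
curvature bound holds under the assumption $E \leq C' V_0$, even with a
constant depending on $V_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
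\section{Main curvature estimate}

Let $(\Sigma, g_\Sigma)$ be a closed oriented hyperbolic surface with
area form $dA$, and let $q_1, q_2 \in \Sigma$ be distinct. For
$-1 < t < 1$ put $u = 1 - t^2$. The metric
\begin{align*}
h = u^{-1} g_\Sigma + u^{-2} dt^2
\end{align*}
on $\Sigma \times (-1,1)$ is complete and hyperbolic, and $t$ is the
hyperbolic tangent of the signed distance to $\Sigma \times \{0\}$. Let
$V = 1 + G_1 + G_2$, where $G_j$ is the minimal positive Green's function
of $h$ with pole at $(q_j,0)$, normalized by
$G_j \sim (2 \, dist)^{-1}$. We quote the following case of LeBrun's
construction.

\begin{theorem}[LeBrun, \cite{LeB2}]
\label{lebrun}
The form $*dV$ is the curvature of a connection form $\theta$, with
period $2\pi$, on a circle bundle over the complement of the poles. The
metric
\begin{align}
\label{metric}
g = u (V h + V^{-1} \theta^2)
= V g_\Sigma + \frac{V}{u} dt^2 + \frac{u}{V} \theta^2
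\end{align}
extends to a smooth scalar-flat K\"ahler metric on the closed manifold
$M$ obtained by adding a point over each pole and a copy $\Sigma_\pm$ of
$\Sigma$ over $t = \pm 1$. Its K\"ahler form is
$\omega = V dA + dt \wedge \theta$, and $M$ is a ruled surface over
$\Sigma$, blown up at one point in the fiber over each $q_j$.
\end{theorem}

The curve $\Sigma_+$ is a component of the fixed set of the circle
action, so it is totally geodesic. Since $V = 1$ there, it is isometric
to $\Sigma$. Since $V \geq 1$ everywhere, the projection
$M \rightarrow \Sigma$ and the function $\arccos t$ are $1$-Lipschitz.
Set $\tau = 1 - t$. As $\cos 1 > 1/2$, we have
\begin{align}
\label{contain}
B(p,1) \subset \{ \tau < 1/2 \} \quad \mbox{for all } p \in \Sigma_+.
\end{align}
In this region $\tau \leq u \leq 2\tau$ and $u \leq 3/4$.

Let $Z \subset \mathbb{H}^2$ be the set of all lifts of $q_1$ and $q_2$.
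For $q \in Z$ put $f_q = \sech^2 d(\cdot, q)$, and define
\begin{align*}
\Psi = \sum_{q \in Z} f_q, \qquad \lambda = 1 + \Psi.
\end{align*}
These are functions on $\Sigma$. In this section and the next, $C$
denotes constants independent of $\Sigma$, $q_1$ and $q_2$.

\begin{lemma}
\label{potential}
We have $\int_\Sigma \Psi \, dA = 4 \pi$ and $|\nabla \Psi| \leq 2 \Psi$.
For $0 \leq u \leq 3/4$ we can write $V = 1 + u \Phi$, where
$\Phi(z,u)$ is smooth in $z \in \Sigma$ and $u$, and
\begin{align}
\label{Phi}
\Phi(\cdot,0) = \Psi/4, \qquad \Phi \geq \Psi/4, \qquad
|\nabla^j \partial_u^k \Phi| \leq C_{jk} \Psi.
\end{align}
\end{lemma}
\begin{proof}
Unfolding the sum gives
$\int_\Sigma \Psi \, dA = 2 \cdot 2\pi \int_0^\infty \sinh D
\sech^2 D \, dD = 4\pi$. The function $b = \cosh d(\cdot,q)$ satisfies
$|\nabla b| \leq b$ and $\nabla^2 b = b \, g_{\mathbb{H}^2}$. Hence
$|\nabla f_q| \leq 2 f_q$ and $|\nabla^j f_q| \leq C_j f_q$. In
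particular the series for $\Psi$ converges locally uniformly with all
derivatives.

The Green's function of $\mathbb{H}^3$ is $(\coth d - 1)/2$. By the
hyperbolic Pythagorean theorem, the distance $d$ from $(z,t)$ to $(q,0)$
satisfies $\sech^2 d = u f_q(z)$. Summing over $Z$, we obtain
\begin{align*}
\Phi = \sum_{q \in Z} f_q \, \psi(u f_q), \qquad
\psi(s) = \frac{(1-s)^{-1/2} - 1}{2s}.
\end{align*}
On $[0,3/4]$ the function $\psi$ is smooth and
$\psi \geq \psi(0) = 1/4$. Since $f_q \leq 1$, (\ref{Phi}) follows.
\end{proof}

The next proposition describes the curvature near $\Sigma_+$. It makes
no assumption on the injectivity radius of $\Sigma$.

\begin{proposition}
\label{curv}
On $\{ \tau \leq 1/2 \}$ we have
\begin{align}
\label{upper}
|Rm| \leq C \lambda V^{-2}.
\end{align}
Let $w = 1 + \lambda \tau/2$ and $F(w) = 2 w^{-4} - 6 w^{-5} + 6 w^{-6}$.
For each $K \geq 1$, on $\{ \tau \leq 1/2, \ \lambda \tau \leq K \}$ we
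have
\begin{align}
\label{asymp}
|V - w| + \big| \lambda^{-2} |Rm|^2 - F(w) \big|
\leq C_K \lambda^{-1/2}.
\end{align}
\end{proposition}
\begin{proof}
We begin with (\ref{asymp}). The claim is local, so we may pass to the
universal cover of $\Sigma$. Fix $z_0$, and for this part of the proof
let $\lambda$ denote the constant $\lambda(z_0)$. Let
$y \in \mathbb{R}^2$ be normal coordinates for $\lambda g_\Sigma$ at
$z_0$, and put $\tau' = \lambda \tau$. We work on the convex set
\begin{align*}
|y| \leq 1, \qquad 0 \leq \tau' \leq \min (K, \lambda/2),
\end{align*}
on which $\Psi \leq e^2 \lambda$. The symbol $O(\lambda^{-1/2})$ will
denote a quantity whose $C^j$ norm in $(y,\tau')$ is at most
$C_{K,j} \lambda^{-1/2}$ for every $j$.

A derivative in $y$ gains a factor $\lambda^{-1/2}$, and a derivative in
$\tau'$ gains a factor $\lambda^{-1}$. So (\ref{Phi}) gives
\begin{align*}
\lambda^{-1} \Phi = \tfrac14 + O(\lambda^{-1/2}), \qquad
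\lambda^{-1} V_t = -2 t \lambda^{-1} (\Phi + u \Phi_u)
= - \tfrac12 + O(\lambda^{-1/2}).
\end{align*}
Up to the choice of orientation, which affects only a sign,
\begin{align*}
d \theta = V_t \, dA \pm dt \wedge *_\Sigma \, d_\Sigma \Phi
= - \tfrac12 \, dy_1 \wedge dy_2 + O(\lambda^{-1/2}).
\end{align*}
By the radial homotopy formula we can choose a fiber coordinate
$\vartheta$ such that $\theta = d\vartheta + a$, where
$a = a_\infty + O(\lambda^{-1/2})$ and
$a_\infty = \frac14 (y_2 \, dy_1 - y_1 \, dy_2)$.

Define $\rho$ by $\tau' = \rho^2/2$, and put $U = V/(1 - \tau/2)$. Since
$\lambda u = \rho^2 (1 - \tau/2)$, formula (\ref{metric}) becomes
\begin{align}
\label{rescaled}
\lambda g = V \lambda g_\Sigma + U d\rho^2
+ U^{-1} \rho^2 (d \vartheta + a)^2.
\end{align}
Both $V$ and $U$ are at least $1$, and have the form
$1 + \rho^2 (\frac14 + O(\lambda^{-1/2}))$. Let
$\zeta = \rho e^{i \vartheta}$. Then
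\begin{align*}
U d\rho^2 + U^{-1} \rho^2 d \vartheta^2
= U^{-1} |d\zeta|^2 + \frac{U - U^{-1}}{\rho^2} (\rho \, d\rho)^2,
\end{align*}
and $\rho^2$, $\rho \, d \rho$ and $\rho^2 d \vartheta$ are smooth in
$\zeta$. Therefore, in the coordinates $(y, \zeta)$, the metric
(\ref{rescaled}) is uniformly positive definite, and it differs in $C^2$
by at most $C_K \lambda^{-1/2}$ from
\begin{align}
\label{model}
g_\infty = w |dy|^2 + w \, d \rho^2
+ w^{-1} \rho^2 (d \vartheta + a_\infty)^2, \qquad w = 1 + \rho^2/4.
\end{align}

It remains to compute the curvature of $g_\infty$. With
$\varphi = 2 - 2/w$ and $y' = y/\sqrt{2}$,
\begin{align*}
g_\infty = 2 \big( w |dy'|^2 + \varphi^{-1} dw^2
+ \varphi \, (d \vartheta + a_\infty)^2 \big),
\qquad d a_\infty = - dy_1' \wedge dy_2'.
\end{align*}
This is a K\"ahler metric of Calabi type over a flat base. The sectional
curvatures of the vertical and horizontal complex lines, and their
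bisectional curvature, are
\begin{gather*}
K_v = - \frac{\varphi''}{4} = w^{-3}, \qquad
K_h = - \frac{\varphi}{2 w^2} = w^{-3} - w^{-2}, \\
K_m = - \frac14 \Big( \frac{\varphi}{w} \Big)'
= \frac12 w^{-2} - w^{-3}.
\end{gather*}
On real $(1,1)$-forms the curvature operator is the direct sum of
$\left( \begin{smallmatrix} K_v & K_m \\ K_m & K_h \end{smallmatrix}
\right)$ and $K_m I_2$, and it vanishes on their complement. Hence
$|Rm_{g_\infty}|^2 = K_v^2 + K_h^2 + 4 K_m^2 = F(w)$. Evaluating at
$y = 0$ proves (\ref{asymp}).

The case $K = 1$ gives (\ref{upper}) where $\lambda \tau \leq 1$. For
the remaining points write $g = uV (h + V^{-2} \theta^2)$. The region
$\{ \tau \leq 1/2 \}$ has $h$-distance more than $1/2$ from the poles,
and $V$ is positive and harmonic. So all $h$-derivatives of $\log V$ are
bounded there, and the same is true of $\log u$. Near a point $P$, on a
local cover, multiply the fiber coordinate by $V(P)^{-1}$. Then
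$h + V^{-2} \theta^2$ takes the form
$h + (V(P)/V)^2 (d \vartheta' + a')^2$, where $da' = *dV/V(P)$ is bounded
with all derivatives. This metric has bounded curvature, and the
logarithm of the conformal factor has bounded derivatives. Consequently
$|Rm_g| \leq C (uV)^{-1}$. If $\lambda \tau \geq 1$, then
$V \leq 1 + C u \lambda \leq C u \lambda$, and (\ref{upper}) follows.
\end{proof}

\begin{remark}
The model (\ref{model}) is an instance of the momentum construction
\cite{HS}. Complete scalar-flat metrics of this kind, whose curvature
does not decay along a complex line, were studied by Weber \cite{Web2}.
\end{remark}

We record two further consequences of (\ref{metric}) and (\ref{Phi}).
The volume form is $V \, dA \wedge dt \wedge \theta$. Also, integrating
$(V/u)^{1/2} = (u^{-1} + \Phi)^{1/2}$ in $t$, we see that a point with
$\tau \leq 1/2$ is joined to the point of $\Sigma_+$ in the same fiber
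by a curve of length at most
\begin{align}
\label{fiberlength}
2 \tau^{1/2} + C \lambda^{1/2} \tau.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}

Choose a continuous family of hyperbolic metrics on the surface of genus
two, in which a fixed simple closed curve is a geodesic of length
$\ell$. Place $q_1$ and $q_2$ on this geodesic, and let $g_\ell$ be the
metric of Theorem \ref{lebrun}.

The underlying manifold is
$(\Sigma \times S^2) \# 2 \overline{\mathbb{CP}}{}^2$, independently of
$\ell$. Its second homology is generated by $\Sigma_+$, a generic fiber,
and the two spheres lying over $\{q_j\} \times [0,1]$. By the formula for
$\omega$, their areas are $4\pi$, $4 \pi$, $2 \pi$ and $2 \pi$. Thus
$\alpha = [\omega]/2\pi$ is integral and independent of $\ell$.

By the collar lemma \cite[Chapter 4]{Buser}, the geodesic has an embedded
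neighborhood on which
\begin{align*}
g_\Sigma = dx^2 + \cosh^2 x \, ds^2, \qquad
s \in \mathbb{R}/\ell \mathbb{Z}, \quad |x| < L_\ell,
\end{align*}
where $L_\ell \rightarrow \infty$ as $\ell \rightarrow 0$. Let
$p_\ell(x)$ be the point of $\Sigma_+$ over $(x,0)$. This is a unit
speed geodesic, which we extend to all of $\mathbb{R}$.

\begin{lemma}
\label{collar}
As $\ell \rightarrow 0$, we have $\ell \Psi \rightarrow 4 \sech^2 x$,
uniformly for $x$ in any bounded interval.
\end{lemma}
\begin{proof}
Lift the collar to a neighborhood of a geodesic in $\mathbb{H}^2$. Write
$\Psi = \Psi_0 + \Psi_1$, where $\Psi_0$ is the sum over the points of
$Z$ on this geodesic. These points form two progressions with step
$\ell$. For $q = (0,s')$ we have $f_q = \sech^2 x \sech^2 (s - s')$, and
$\int_{\mathbb{R}} \sech^2 = 2$. So, as a Riemann sum,
$\ell \Psi_0 \rightarrow 4 \sech^2 x$ uniformly. It follows that
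\begin{align*}
\int_{|x| \leq L} \Psi_0 \, dA \rightarrow 4 \int_{-L}^L \sech x \, dx
\end{align*}
for each $L$. The right side tends to $4 \pi = \int_\Sigma \Psi \, dA$
as $L \rightarrow \infty$. Since $\Psi_1 \geq 0$, we conclude that
$\int_{|x| \leq L} \Psi_1 \, dA \rightarrow 0$ for every $L$.

Now $|\nabla \Psi_1| \leq 2 \Psi_1$, and each band $|x - x_0| \leq 1/2$
has area at least $\ell$ and, for small $\ell$, diameter at most $2$.
Hence on such a band $\ell \Psi_1$ is at most $e^4$ times the integral
of $\Psi_1$, which tends to zero.
\end{proof}

Fix $x_0 \in \mathbb{R}$ and put $p = p_\ell(x_0)$. At $p$ we have
$w = 1$, and $F(1) = 2$. So (\ref{m1}) follows from (\ref{asymp}) and
Lemma \ref{collar}.

Next we prove (\ref{m2}). For $0 < r \leq 1$ and $K \geq 1$, define
\begin{align*}
\Omega_r &= \{ |x - x_0| < r, \ \tau < 1/2 \}, \\
\Omega_{r,K} &= \{ |x - x_0| < r, \ \lambda \tau \leq K \}.
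\end{align*}
On these sets $\lambda \rightarrow \infty$ uniformly. By
(\ref{contain}) and the Lipschitz property of the projection,
$B(p,r) \subset \Omega_r$ for small $\ell$. On the other hand, by
(\ref{fiberlength}) each point of $\Omega_{r,K}$ is within
$C_K \lambda^{-1/2}$ of the point of $\Sigma_+$ in its fiber, and the
circles $\{ x = const \}$ in $\Sigma_+$ have length $\ell \cosh x$.
Therefore, for fixed $r' < r$ and $K$, and for small $\ell$,
\begin{align}
\label{sandwich}
\Omega_{r',K} \subset B(p,r) \subset \Omega_r.
\end{align}
Lemma \ref{collar} gives
\begin{align*}
\int_{|x - x_0| < r} \lambda \, dA \rightarrow
I(r) := 4 \int_{x_0 - r}^{x_0 + r} \sech x \, dx.
\end{align*}
We integrate (\ref{asymp}) over the fibers, using
$d \tau = 2 \lambda^{-1} dw$, and obtain
\begin{align}
\label{inner}
\lim_{\ell \rightarrow 0} \int_{\Omega_{r,K}} |Rm|^2 dV
= 4 \pi I(r) \int_1^{1 + K/2} F(w) \, w \, dw.
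\end{align}
On the rest of $\Omega_r$ we use (\ref{upper}), together with
$V \geq \tau \Psi/4 \geq \lambda \tau/8$. This gives
\begin{align}
\label{tail}
\int_{\Omega_r \setminus \Omega_{r,K}} |Rm|^2 dV
\leq C \int_{|x - x_0| < r} \int_{K/\lambda}^{\infty}
\frac{\lambda^2 \, d \tau}{(\lambda \tau)^3} \, dA
\leq \frac{C}{K^2} \int_{|x - x_0| < r} \lambda \, dA.
\end{align}
Finally,
\begin{align*}
\int_1^\infty F(w) \, w \, dw = 1 - 2 + \tfrac32 = \tfrac12.
\end{align*}
Combine (\ref{sandwich}), (\ref{inner}) and (\ref{tail}), and let
$K \rightarrow \infty$ and $r' \rightarrow r$. The energy of $B(p,r)$
converges to $2 \pi I(r)$, which is (\ref{m2}).

It remains to construct the disjoint balls. Let $A = \Psi(p)$, so that
$A \rightarrow \infty$. For small $\ell$ the band $|x - x_0| < 1$ has
diameter at most $3$, so $C^{-1} A \leq \Psi \leq C A$ on it, with $C$
independent of $x_0$. On $\Omega_1$ we therefore have
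\begin{align}
\label{gradients}
V \geq C^{-1} A \tau, \qquad
|\nabla \tau|^2 = u/V \leq C A^{-1}, \qquad
|\nabla x|^2 = V^{-1}.
\end{align}
Let $\tau_0 = c_1 A^{-1/2}$. By (\ref{fiberlength}), we can choose a
universal $c_1 > 0$ such that, for small $\ell$, the points of
$\Omega_1$ with $\tau = \tau_0$ lie within $1/4$ of $\Sigma_+$ along
their fibers. For $|x' - x_0| \leq 1/4$, let $P(x')$ be a point over
$(x',0)$ with $\tau = \tau_0$. Then $d(p, P(x')) \leq 1/2$.

By (\ref{gradients}) there is a universal $c \in (0,1/4)$ such that
$\tau \geq \tau_0/2$ on $B(P(x'),c) \subset B(p,1)$. On this ball,
(\ref{gradients}) gives $V \geq C^{-1} A^{1/2}$, and hence
$|x - x'| \leq C A^{-1/4}$. Choosing values of $x'$ spaced
$3 C A^{-1/4}$ apart, we find at least $C^{-1} A^{1/4}$ disjoint balls of
radius $c$ in $B(p,1)$. This completes the proof. \qed

\begin{remark}
The example shows where the method of \cite{CT} stops. For Einstein
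metrics the Euler form controls $|Rm|^2$, whereas for anti-self-dual
metrics one needs the Pontryagin form as well. The normal bundle of
$\Sigma_+$ has curvature $-\frac12 \Psi \, dA$, so its holonomy around
the short circles $\{x = const\}$ makes one full turn as $x$ crosses the
collar. This is the pattern of the nonpolarized $F$-structure with
nonzero signature in Cheeger--Gromov \cite{CG}. Collapse alone does not
make the integral of the Pontryagin form small.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{blowup}}

We first recall the toric scalar-flat metrics, in the coordinates of
\cite{Don} and \cite{AS}. Let $\xi$ be an $\mathbb{R}^2$-valued function
on the half-plane $\{ (z,\rho) : \rho > 0 \}$, and suppose that
$Q = \rho \det (\xi_\rho, \xi_z)$ is positive. With
$\theta = (\theta_1, \theta_2)$, define
\begin{align}
\label{toric}
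g_\xi = Q (dz^2 + d \rho^2) + \frac{\rho^2}{Q}
\big( \det(\xi_z, d\theta)^2 + \det (\xi_\rho, d \theta)^2 \big).
\end{align}
If $T$ is a constant matrix with positive determinant, the substitution
$\theta \mapsto T \theta$ pulls $g_{T\xi}$ back to $(\det T) g_\xi$. For
$a \in \mathbb{R}$, put $d_a = ((z-a)^2 + \rho^2)^{1/2}$ and
\begin{align}
\label{La}
L_a = \tfrac12 \log (d_a + z - a)
= \log \rho - \tfrac12 \log (d_a - z + a).
\end{align}

\begin{theorem}[\cite{Joyce}, \cite{CS}, \cite{AS}]
\label{CSthm}
Let $v_0, \dots, v_n \in \mathbb{Z}^2$ be the primitive generators, in
counterclockwise order, of the fan of an iterated toric blow-up $N$ of
$\mathbb{C}^2$. Let $a_1 > \dots > a_n$, and set
\begin{align}
\label{xi}
\xi = v_0 \log \rho + \sum_{j=1}^n (v_j - v_{j-1}) L_{a_j}.
\end{align}
Then $g_\xi$, with $\theta \in (\mathbb{R}/2\pi\mathbb{Z})^2$, extends to
a complete asymptotically Euclidean scalar-flat K\"ahler metric on $N$.
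The circle generated by $v_j$ collapses over the interval
$a_{j+1} < z < a_j$ of the axis $\rho = 0$.
\end{theorem}

We also need the following gluing theorem. Its use with toric models is
discussed in \cite{RS}.

\begin{theorem}[Arezzo--Pacard, \cite{AP}]
\label{APthm}
Let $S$ be as in Theorem \ref{blowup}, and let $(N,g_\xi)$ be as in
Theorem \ref{CSthm}. Let $\tilde{S}$ be obtained by performing at a
point of $S$ the blow-ups which define $N$. For all small $\delta > 0$
there is a cscK metric $g_\delta$ on $\tilde{S}$, such that
$\delta^{-2} g_\delta \rightarrow g_\xi$ smoothly on compact subsets of
$N$.
\end{theorem}

Fix an integer $\kappa \geq 1$ and a power of two $m$, to be chosen
later. The vectors
\begin{align*}
v_- = (m,1), \qquad v_* = (0,1), \qquad v_+ = (-m, 2\kappa + 1)
\end{align*}
are primitive and in counterclockwise order. They lie in the interior of
the unimodular cone spanned by $(1,0)$ and $(-m,1)$. Repeated star
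subdivision of this cone therefore gives the fan of an iterated blow-up
$N$ of $\mathbb{C}^2$ which contains all three. Let $j_- < j_* < j_+$ be
their indices. Keeping the $a_j$ strictly ordered, we let
\begin{align}
\label{degenerate}
a_j \rightarrow
\begin{cases}
+\infty & j \leq j_-, \\
1 & j_- < j \leq j_*, \\
-1 & j_* < j \leq j_+, \\
-\infty & j_+ < j.
\end{cases}
\end{align}

Let $D = \{ z^2 + \rho^2 \leq 1/4, \ \rho \geq 0\}$. Only the
$\theta_2$-circle collapses over $D$. So, with
$\zeta = \rho e^{i \theta_2}$, the part of $N$ over $D$ is
\begin{align*}
\Omega = B^3 \times S^1, \qquad B^3 = \{ z^2 + |\zeta|^2 \leq 1/4 \},
\end{align*}
where $\theta_1$ is the coordinate on $S^1$. Define
\begin{align*}
A = \tfrac12 \log (d_1 + 1 - z), \qquad
B = \tfrac12 \log (d_{-1} + 1 + z).
\end{align*}
By (\ref{La}), $\xi - v_* \log \rho$ is a smooth function of
$(z,\rho^2)$ on $D$. Under (\ref{degenerate}) it converges smoothly, up
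to additive constants, to $(v_- - v_*) A + (v_+ - v_*) B$. In other
words, $\xi$ converges to $T \xi^0$, where
\begin{align*}
\xi^0 = \big( A - B, \ \log \rho + \kappa (A + B) \big), \qquad
T = \begin{pmatrix} m & 0 \\ - \kappa & 1 \end{pmatrix}.
\end{align*}
We have $A_z = - 1/(2 d_1)$, $B_z = 1/(2 d_{-1})$ and
$A_\rho, B_\rho \geq 0$. Since $d_{\pm 1} \leq 3/2$ on $D$, the function
$Q$ associated with $\xi^0$ satisfies
\begin{align}
\label{Qlower}
Q^0 = B_z - A_z + 2 \kappa \rho (A_\rho B_z - B_\rho A_z) \geq 2/3
\quad \mbox{on } D.
\end{align}

\begin{lemma}
\label{converge}
Under (\ref{degenerate}), $g_\xi \rightarrow g_{T \xi^0}$ smoothly on
$\Omega$.
\end{lemma}
\begin{proof}
Write $\xi = (\eta, \log \rho + \beta)$, where $\eta$ and $\beta$ are
smooth in $(z,\rho^2)$. Then
$Q = \rho \eta_\rho \beta_z - (1 + \rho \beta_\rho) \eta_z$, and
\begin{align*}
g_\xi = {} & Q (dz^2 + d\rho^2)
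+ \frac{\rho^2}{Q} (\eta_z \, d\theta_2 - \beta_z \, d \theta_1)^2 \\
& + \frac{1}{Q} \big( \rho \eta_\rho \, d \theta_2
- (1 + \rho \beta_\rho) \, d \theta_1 \big)^2.
\end{align*}
The functions $\rho \eta_\rho$, $\rho \beta_\rho$ and
$Q - \eta_z^2/Q$ are all $\rho^2$ times smooth functions of
$(z,\rho^2)$. As in the proof of Proposition \ref{curv}, the
coefficients of $g_\xi$ in the coordinates $(z,\zeta,\theta_1)$ are
therefore smooth. They depend continuously on $\eta$ and $\beta$ as long
as $Q > 0$, which holds in the limit by (\ref{Qlower}).
\end{proof}

Let $g^0 = g_{\xi^0}$, regarded as a smooth metric on
$B^3 \times \mathbb{R}$. It depends on $\kappa$ but not on $m$, and it is
invariant under translation in $\theta_1$. Put
\begin{align*}
I_\kappa = \int_{B^3 \times [0,2\pi]} |Rm_{g^0}|^2 dV.
\end{align*}
The map $(z, \zeta, \theta_1) \mapsto
(z, e^{i \kappa \theta_1/m} \zeta, \theta_1/m)$, which is induced by
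$T^{-1}$, carries $g_{T\xi^0}$ to $m g^0$. Since energy is scale
invariant,
\begin{align}
\label{t1}
\int_\Omega |Rm_{g_{T \xi^0}}|^2 dV = I_\kappa/m.
\end{align}
Let $p$ be the point $z = \zeta = \theta_1 = 0$. By (\ref{Qlower}),
\begin{align}
\label{t2}
d_{g_{T\xi^0}} (p, \partial \Omega) \geq (m/6)^{1/2} > r,
\qquad \mbox{where } r = m^{1/2}/3.
\end{align}

We next compute a sectional curvature of $g^0$ at $p$. The involution
$(z,\theta_1) \mapsto (-z,-\theta_1)$ exchanges $A$ and $B$, and is an
isometry of $g^0$. So the disc $z = \theta_1 = 0$ is totally geodesic.
On it, with $d = (1 + \rho^2)^{1/2}$ and $P = 1 + \kappa (d-1)/d$, we
have $\xi^0_z = (-1/d, 0)$ and $\rho \xi^0_\rho = (0,P)$. The induced
metric is
\begin{align*}
\frac{P}{d} \, d \rho^2 + \frac{\rho^2}{P d} \, d \theta_2^2.
\end{align*}
The arclength from the center is
$\sigma = \rho + (\kappa - 1) \rho^3/12 + O(\rho^5)$, and
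\begin{align*}
\rho (P d)^{-1/2} = \rho - \frac{\kappa + 1}{4} \rho^3 + O(\rho^5)
= \sigma - \frac{2 \kappa + 1}{6} \sigma^3 + O(\sigma^5).
\end{align*}
The Gauss curvature at the center is thus $2 \kappa + 1$. After scaling
by $m$, we get
\begin{align}
\label{t3}
r^2 |Rm_{g_{T \xi^0}}|(p) \geq (2 \kappa + 1)/9.
\end{align}

Now choose $\kappa$ with $(2 \kappa + 1)/9 > K$, and then $m$ with
$I_\kappa/m < \epsilon$. The limit metric is scalar-flat. By
(\ref{t1}), (\ref{t2}) and (\ref{t3}), every metric which is
sufficiently $C^2$-close to $g_{T\xi^0}$ on $\Omega$ has
$B(p,r) \subset \Omega$ and satisfies (\ref{bad}). By Lemma
\ref{converge}, this applies to $g_\xi$ for a suitable choice of the
$a_j$. Fix that choice. By Theorem \ref{APthm}, it then applies to
$\delta^{-2} g_\delta$ for small $\delta$. The diameter of
$\delta^{-2} g_\delta$ tends to infinity, since $g_\xi$ is complete and
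$N$ is noncompact. This proves Theorem \ref{blowup}. \qed

\begin{remark}
The limit metric is modeled on a $\mathbb{Z}_m$-quotient of LeBrun's
metric on $\mathcal{O}(-2\kappa-2)$ \cite{LeB1}, near the equator of the
zero section. Since $H_2(\Omega) = 0$, the ball $B(p,r)$ contains no
compact holomorphic curve.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower volume growth and local regularity}

We will use \cite[Theorem 3.1]{TV1}: if a ball of radius $\sigma$ in a
critical four-manifold has Sobolev constant at most $C_S$, and its energy
$E$ is less than a constant depending on $C_S$, then
$|\nabla^k Rm| \leq C_k(C_S) \sigma^{-2-k} E^{1/2}$ at its center. We
apply this on the tangent space, using a lifting argument which is
standard in collapsing theory.

\begin{lemma}
\label{lift}
There are constants $c_2, C_k$, depending only on the form of
(\ref{system}) and on $k$, such that the following holds. Let $B(q,s)$
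be a relatively compact ball in a critical four-manifold, with energy at
most $E$. If $|Rm| \leq s^{-2}$ on $B(q,s)$,
$Vol(B(q,s/4)) \geq V_0 (s/4)^4$ and $E \leq c_2 V_0$, then
\begin{align*}
|\nabla^k Rm|(q) \leq C_k s^{-2-k} (E/V_0)^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\sigma = s/4$, and let $\tilde{B}(a)$ be the ball of radius $a$ in
$T_q M$, with the metric pulled back by $\exp_q$. By Rauch comparison,
this metric is uniformly equivalent to the Euclidean one on
$\tilde{B}(s)$. So its Sobolev constant is universally bounded.

Let $n$ be the number of preimages of $q$ in $\tilde{B}(2\sigma)$. Given
$q' \in B(q,\sigma)$, lift a minimizing geodesic between $q$ and $q'$,
starting from either end. By the Gauss lemma, the distance to the origin
changes by less than $\sigma$ along a lift. It follows that $q'$ has at
most $n$ preimages in $\tilde{B}(\sigma)$, and at least $n$ preimages in
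$\tilde{B}(3 \sigma)$. Therefore
\begin{align*}
\int_{\tilde{B}(\sigma)} |Rm|^2 dV \leq n E, \qquad
n V_0 \sigma^4 \leq Vol(\tilde{B}(3 \sigma)) \leq C \sigma^4.
\end{align*}
The energy of $\tilde{B}(\sigma)$ is thus at most $C E/V_0$, and the
quoted theorem applies when $c_2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Scale so that $r = 1$, and assume $c_0 \leq c_2$. Let $q$ be a maximum
point of $(3/4 - d(p,\cdot))^2 |Rm|$ on the closed ball of radius $3/4$.
Suppose that the maximum exceeds $16$, and put
$s = \frac12 |Rm|(q)^{-1/2}$. Then $s < (3/4 - d(p,q))/8$, so
$|Rm| \leq 4 |Rm|(q) = s^{-2}$ on $B(q,s)$. Lemma \ref{lift} gives
$|Rm|(q) \leq C c_0^{1/2} |Rm|(q)$, which is impossible for small $c_0$.
Hence the maximum is at most $16$, and $|Rm| \leq 32^2$ on $B(p,5/8)$.
Applying Lemma \ref{lift} with $s = 1/32$ at each point of $B(p,1/2)$
proves (\ref{sharpest}).

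For the converse, consider the Schwarzschild metric
$(1 + |x|^{-2})^2 |dx|^2$ on $\mathbb{C}^2 \setminus \{0\}$. It is
complete, nonflat, conformally flat and scalar-flat, so it belongs to (a)
and (b). It has two asymptotically Euclidean ends, with curvature
decaying at the fourth power of the distance. So its total energy $E_0$
is finite, and $Vol(B(q,s)) \geq v s^4$ for some $v > 0$ and all $q$ and
$s$. The group of $m$th roots of unity acts freely and isometrically.
The quotient satisfies (\ref{lower}) with $V_0 = v/m$, and its total
energy is $E_0/m = (E_0/v) V_0$.
\end{proof}

We close with two questions which these results leave open. The balls in
Theorem \ref{main}, like those in the product example, satisfy no uniform
volume doubling inequality. Does (\ref{ER}) hold for cscK surfaces, with
constants depending only on a doubling constant? And can (\ref{ER}) fail
within a single polarized deformation class of surfaces of general type?

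\end{document}
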